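\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ngl}{O(z^{\infty})}

\begin{document}

\title{Dipolar particles in two parallel traps: From sudden to adiabatic tilting at any particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how an arbitrary number of dipoles, shared equally between two close parallel one-dimensional harmonic traps, responds to a rotation of the dipoles about the trap axes at any angular velocity $\Omega$. Except at a small set of resonant final angles, the system ends in a super-Tonks-Girardeau eigenstate with probability $e^{-\Gamma/\Omega}$, and otherwise contains inter-trap pairs. The error of this law vanishes as the fourth power of the trap distance, uniformly in $\Omega$. Matching upper and lower bounds show that $\Gamma$ is exponentially small, with a closed-form exponent that depends neither on particle number nor on statistics. Pairing is thus inhibited by every uniform rotation that is not exponentially slow.
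\end{abstract}

\maketitle

\section{Introduction}

The dipole-dipole interaction between ultra-cold atoms or molecules is long-ranged and can be steered by an external field~\cite{chomaz}. It couples particles held in separate one-dimensional (1D) traps. For such geometries, few-body bound states~\cite{zinner,volosniev}, clustered crystals~\cite{knap} and zig-zag order~\cite{gammelmark} have been predicted.

In 1D, a quench from strong repulsion to attraction turns a Tonks-Girardeau state~\cite{girardeau} into a highly excited super-Tonks-Girardeau (STG) state~\cite{astra,haller}. Dipolar versions have been studied variationally in a single wire~\cite{ga} and numerically in small lattices~\cite{molignini,roy}. A weak dipolar repulsion also stabilizes the contact-interacting STG gas~\cite{kao,chen}.

The closest earlier work is that of Bjerlin \emph{et al.}~\cite{bjerlin}, who diagonalized the problem of four dipoles in two parallel traps. They found that an adiabatic rotation of the dipoles leads to a localized paired state, whereas a sudden one leads to an STG-like state. This leaves open what happens for more particles, what happens between the two limits, and how slow an adiabatic rotation has to be.

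Here, we answer these questions analytically for closely spaced traps. We obtain the STG and pairing probabilities at every rotation speed and for every fixed, equal filling of the traps. The crossover is set by tunneling through the repulsive tail of the inter-trap interaction, much as in the shielding of polar molecules~\cite{micheli}. Our law has the form of the Brundobler-Elser formula~\cite{be}, which is established for matrix models with levels linear in time~\cite{shytov,dobrescu}, and we borrow the idea of complex time from Ref.~\cite{shytov}. The new steps are its derivation for the continuum $N$-body problem, uniformly in the speed, and a two-sided estimate of its exponent.

\section{Model}

We place $n$ dipoles in each of two parallel wires a distance $z$ apart, and set $N=2n$. The dipoles are perpendicular to the wires and form an angle $\phi$ with the line connecting them. This is the setup of Ref.~\cite{bjerlin} in the limit of thin wires. In oscillator units, and with $s=\cos^2\phi$,
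\begin{equation}
H(s)=\sum_{i=1}^N\frac{p_i^2+x_i^2}{2}+\sum_{\rm intra}\frac{D}{|x|^3}+\sum_{\rm inter}V(x;s).
\end{equation}
Here $D$ is the dipolar length, $x$ is the axial separation of a pair, and
\begin{equation}
V=\frac{D}{z^3}\,v\!\left(\frac xz\right),\quad v(u)=\frac{u^2-\delta}{(1+u^2)^{5/2}},\quad \delta=3s-1.
\end{equation}
Let $\Delta$ be the smallest $|x|$ among the inter-trap pairs. Then $H(s)=H(0)-sW$, where $0<W\le Cz^{-3}$ everywhere and $W\ge cz^{-3}$ for $\Delta<4z$.

Particles in one wire cannot pass each other, so we order their coordinates. Spinless bosons and spin-polarized fermions are then equivalent~\cite{girardeau}. The ground state is positive, hence even under reflection, and we work with even states.

Below the angle $\phi_m\approx54.74^\circ$, where $\delta=0$, the potential $V$ has a well behind a barrier. With $U=D/z$, the tunneling action at zero energy is $\sqrt U S(\phi)$, where
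\begin{equation}
S=\int_{\sqrt\delta}^\infty\!\sqrt v\,du=\frac{B(\frac14,\frac32)}{2(3s)^{1/4}}\,{}_2F_1\!\left(\tfrac12,\tfrac14;\tfrac74;\tfrac1{3s}\right).
\label{S}
\end{equation}
The second form is Euler's integral in the variable $3s/(1+u^2)$. The action falls from $S(\phi_m)=2$ to $S(0)\approx1.36$.

The system starts in the ground state at $\phi=90^\circ$ and is rotated to an angle $0<\phi_f<\phi_m$, with corresponding $s_f$ and $\delta_f$. We abbreviate
\begin{equation}
\rho=e^{-\sqrt U S(\phi_f)}.
\end{equation}
All results refer to $z\to0$ at fixed $n$ and $D$, with $\phi_f$ in a compact subinterval of $(0,\phi_m)$. The positive constants $c$ and $C$ may change from line to line, but never depend on $z$ or on the rotation speed. A quantity is \emph{polynomial} if it is bounded by $z^{-C}$. It is \emph{negligible}, or $\ngl$, if it is smaller than every power of $z$.

\section{Ground-State Properties}

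Let us first remove the wells. We set $x_c=z\sqrt{\delta_f}+z^{3/2}$ and define $V_o=D/|x|^3$ for $|x|<x_c$ and $V_o=V$ otherwise. Replacing $V$ by $V_o$ gives the \emph{outer} Hamiltonian $H_o(s)$, which we use for $s$ within $2z$ of $[0,s_f]$. Appendix~A shows that its normalized eigenfunctions of bounded energy obey
\begin{equation}
\big\||x|^{-k}\Phi\big\|\le C_k
\label{mom}
\end{equation}
for every pair and every $k>0$. In particular, they are negligible for $\Delta<4z$.

The operator $H_o$ conserves the order of all $N$ particles. For each order, $H_o=H_*-Y$, where $H_*$ describes $N$ dipoles in a single wire and
\begin{equation*}
0\le Y=\sum_{\rm inter}\left[(\tfrac32+3s)Dz^2|x|^{-5}+O(z^4|x|^{-7})\right].
\end{equation*}
By Eq.~(\ref{mom}) and the min-max principle, the two lowest levels of each order lie within $O(z^2)$ of those of $H_*$. The gap between them thus stays finite, and the lowest state differs by $O(z^2)$ from the ground state of $H_*$. Its energy is
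\begin{equation}
E_*-(\tfrac32+3s)Dz^2\Big\langle\sum_{\rm inter}|x|^{-5}\Big\rangle_*+O(z^4),
\label{E}
\end{equation}
where the stars refer to the ground state of $H_*$.

The best order follows from convexity, as for classical Wigner lattices~\cite{hubbard}. If the window $[a,a+L]$ contains $n_0$ and $n_1$ particles from the two wires, then
\begin{equation*}
\sum_{\rm inter}|x|^{-5}=30\int_0^\infty\frac{dL}{L^7}\int da\;n_0n_1 .
\end{equation*}
For given positions, an alternating order has $|n_0-n_1|\le1$ and so maximizes $n_0n_1$ in every window. Any other order loses in the windows that hold just two neighbors from the same wire. The two alternating orders are mirror images. Hence $H_o$ has a unique even ground state $\Phi(s)\ge0$, of energy $E(s)$, with a gap of at least $g=cz^2$ to the other even states.

A change of $s$ by $2z$ is a perturbation of $H_o$ with relative form bound $O(z^{1/2})$, and it does not mix orders. Therefore $\Phi$ and $E$ are analytic and bounded within $2z$ of $[0,s_f]$~\cite{kato}, with $\int\Phi^2=1$. First-order perturbation theory and Eq.~(\ref{mom}) give
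\begin{equation}
|\partial_sE|+\|\partial_s\Phi\|\le Cz^2 .
\label{slow}
\end{equation}
The state $\Phi$ almost solves the true problem. Its residual is supported in $\Delta\le x_c$, and Appendix~A gives
\begin{equation}
r=(H-E)\Phi,\qquad \|r\|\le z^{-C}\rho .
\label{r}
\end{equation}

We now return to $H$ at real $s$. It is bounded below by the oscillator Hamiltonian minus $Cz^{-3}$, so it has at most $Cz^{-3N}$ levels below any fixed energy. Let $\zeta$ be a smooth cutoff on the scale $z$, equal to one for $\Delta<2.5z$ and zero for $\Delta>3.5z$. For each of these eigenfunctions $\xi$, the commutator term $[H,\zeta]\xi$ is negligible (Appendix~A). Thus $(1-\zeta)\xi$ solves the outer problem up to a negligible residual. The gap of $H_o$ then gives
\begin{equation}
(1-\zeta)\psi=\langle\Phi|\psi\rangle\Phi+\ngl
\label{split}
\end{equation}
for all eigenfunctions with energy below $E+g/2$. As their number is polynomial, Eq.~(\ref{split}) holds for their normalized superpositions $\psi$ as well.

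A low-lying state orthogonal to $\Phi$ therefore lives in $\Delta<4z$. At a fixed angle $\phi>\phi_m$, this would cost an energy $cz^{-3}$, so no such state exists. The ground state, and in particular our initial state, is then $\Phi+\ngl$.

For fixed $30^\circ\le\phi<\phi_m$, the ground state instead consists of $n$ dimers. To see this, match the closest inter-trap pair, remove it, and repeat. Let $u_j$ be the matched separations in units of $z$. A particle matched later, at inter-trap distance $u$ from a member of an earlier pair, is at a distance $u'\le2u$ from the other member. For $\delta\le5/4$ one has $u^3v(u)\ge-1/(6\sqrt3)$, and so $v(u)\ge-\frac45u'^{-3}$. Each intra-trap distance $u'$ is used once. The total interaction is therefore at least
\begin{equation}
\frac D{z^3}\Big[\sum_{j=1}^nv(u_j)+\frac15\sum_{\rm intra}|u|^{-3}\Big].
\label{class}
\end{equation}

Consider the region where all $|u_j|<\epsilon$ and all intra-trap distances exceed $z/\epsilon$. A product trial state in it has energy $-n\delta D/z^3+O(z^{-5/2})$. Outside it, Eq.~(\ref{class}) exceeds this value by $c_\epsilon z^{-3}$. The ground state is thus negligible outside the region belonging to $2\epsilon$ (Appendix~A).

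Inside, $H$ separates into $n$ relative motions and $n$ trapped particles of mass $2$ that repel with $4D[1+O(\epsilon)]/|x|^3$. All these problems have gapped ground states. Letting $z\to0$ and then $\epsilon\to0$, the variational principle shows that the ground state approaches their product. In their own oscillator units, the dimers have coupling $8\sqrt2D$ rather than $D$. Since trapped dipoles localize with increasing coupling~\cite{deuretzbacher}, this is the $N$-body form of the localization found in Ref.~\cite{bjerlin}.

\section{Quench of the dipole angle}

Let $s(t)\in[0,s_f]$ be any piecewise smooth protocol with $s(0)=0$ and total variation $L$, jumps included. In the Schr\"odinger equation, $e^{-i\int E\,dt}\Phi(s(t))$ leaves a residual of norm $\|i\dot s\,\partial_s\Phi-r\|$. Unitarity and Eqs.~(\ref{slow}) and (\ref{r}) give
\begin{equation}
\big\|\psi(t)-e^{-i\int E\,dt}\Phi(s(t))\big\|\le C(1+L)z^2+t\,z^{-C}\rho .
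\label{any}
\end{equation}
No protocol with bounded $L$, however it is shaped, can therefore form pairs with finite probability in a time shorter than $z^C/\rho$.

Longer times involve the \emph{inner} Hamiltonian $H_i(s)$, which is $H(s)$ restricted to $\Delta<4z$ with hard walls. We denote its analytic eigenvalue branches by $\lambda_j(s)$ and its real normalized eigenfunctions by $\xi_j(s)$. The bounds on $W$ and Eq.~(\ref{slow}) imply
\begin{equation}
cz^{-3}\le-\partial_s(\lambda_j-E)\le Cz^{-3}.
\label{slope}
\end{equation}
Each inner level thus crosses $E$ at most once, at a \emph{resonance} $s_j$. There are at most $Cz^{-3N}$ resonances, all with $s_j>1/4$.

From now on, $s_f$ is taken to be at least $z^{3N+1}$ away from every $s_j$. By Eq.~(\ref{mom}), the choice of $x_c$ affects $E$ and the $s_j$ only negligibly. The excluded final angles therefore have total measure $O(z)$.

At a distance $z^C$ from all resonances, $(H_i-E)^{-1}$ is polynomial. If an eigenfunction $\xi$ of $H$ has its energy within a high enough power of $z$ from $E$, then $\zeta\xi$ is negligible. Equations (\ref{r}) and (\ref{split}) show that there is exactly one such eigenfunction,
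\begin{equation}
\Psi_{\rm STG}=\Phi+\ngl .
\end{equation}
A sudden quench populates this exact eigenstate with probability $1-O(z^4)$, by Eq.~(\ref{slow}). The system then remains unpaired at all times.

The energy of $\Psi_{\rm STG}$ is given by Eq.~(\ref{E}) and is nearly independent of $\phi$, like the flat levels seen in Ref.~\cite{bjerlin}. The energy spread after the quench is at most $\|W\psi(0)\|=O(z^2)$. This confirms the expectation of that work that the spread decreases for a more sharply peaked potential.

\section{Rotation at finite speed}

We now rotate uniformly, $\alpha=\pi/2-\phi=\Omega t$, so that $s=\sin^2\alpha$. Let $P_{\rm STG}$ be the final population of $\Psi_{\rm STG}$. Let $P_{\rm pair}$ be the final probability of $\Delta<4z$, i.e., of finding at least one inter-trap pair. Our main result is that, \emph{uniformly for all $\Omega>0$},
\begin{align}
P_{\rm STG}&=e^{-\Gamma/\Omega}+O(z^4),\nonumber\\
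P_{\rm pair}&=1-e^{-\Gamma/\Omega}+O(z^4).
\label{main}
\end{align}
The crossover speed is
\begin{equation}
\Gamma=2\pi\sum_{s_j<s_f}\left.\frac{|\langle\xi_j|r\rangle|^2}{|\partial_\alpha(\lambda_j-E)|}\right|_{s=s_j},
\label{Gamma}
\end{equation}
and it satisfies
\begin{equation}
\ln\Gamma=-2\sqrt U\,S(\phi_f)+O(\ln U).
\label{exponent}
\end{equation}

The upper bound in Eq.~(\ref{exponent}) follows from Eqs.~(\ref{r}) and (\ref{slope}) and the number of resonances. The lower bound requires a many-body resonance whose coupling is not suppressed by cancellations. Its existence is proved in Appendix~C. For $\Omega\ge z^q$, with any fixed $q$, the ratio $\Gamma/\Omega$ is negligible and Eq.~(\ref{main}) follows from Eq.~(\ref{any}). All slower rotations are treated in Appendix~B. We do not assume there that the resonances are separated from one another.

For a rotation of duration $e^{\tau\sqrt U}$, Eqs.~(\ref{main}) and (\ref{exponent}) give a sharp threshold,
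\begin{equation}
P_{\rm pair}\to\begin{cases}0,&\tau<2S(\phi_f),\\ 1,&\tau>2S(\phi_f).\end{cases}
\end{equation}
The threshold is the same for all $n$, so collective tunneling offers no exponential advantage. Since $S\to2$ as $\phi_f\to\phi_m$, following the ground state all the way into the paired regime requires $\tau\ge4$.

\section{Summary}

We derived the full crossover between sudden and adiabatic tilting for $n+n$ dipoles in two close traps. The initial state has alternating order. It is carried into an exact STG eigenstate with probability $e^{-\Gamma/\Omega}$, and the remaining probability goes into states with inter-trap pairs. The exponent of $\Gamma$ is the two-body action of Eq.~(\ref{S}).

The results are asymptotic in $z$ and assume thin wires. The constants depend on $n$, so no thermodynamic limit is implied, and we claim no numerical accuracy at the value $U=8$ used in Ref.~\cite{bjerlin}. The prefactor of $\Gamma$ is fixed by Eq.~(\ref{Gamma}) but has not been evaluated in closed form. The distribution of the number of pairs at intermediate speeds also remains open.

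\section*{Appendix A: Decay under the barrier}

Let $y(x;s)$ solve $y''=V_oy$ with $y(0)=0$ and $y(\ell)=1$, where $\ell$ is a small constant. By convexity, $p=y'/y\ge1/x$. We also have
\begin{equation}
(ye^{\pm x})''=(V_o\pm2p+1)\,ye^{\pm x}.
\label{compare}
\end{equation}
For any constant $C_0$ and small enough $\ell$, the function $ye^{-x}$ is thus a supersolution for the potential $V_o-C_0$ on $(0,\ell)$. Likewise, $ye^{x}$ is a subsolution for $V_o+C_0$.

Take an eigenfunction $\Phi$ of $H_o(s)$ with bounded norm and energy, where $s$ may be complex. Let $x$ be the separation of any pair, $R$ the other coordinates, and $h(x)=\|\Phi(x,\cdot)\|$. All other terms of $H_o$ have non-negative real part, and $D/|x|^3\ge{\rm Re}\,V_o$. The Cauchy-Schwarz inequality then gives $h''\ge({\rm Re}\,V_o-C_0)h$, as in Ref.~\cite{ho}. Here $h(0)=0$, and $h(\ell)\le C$ because the kinetic energy is bounded. By the maximum principle,
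\begin{equation}
h(x)\le C\,y(x;{\rm Re}\,s),\qquad 0<x<\ell.
\label{h}
\end{equation}
Since $x^2V_o\ge c\min(z^{-1/2},x^{-1})$, comparison with $x^k$ gives $y\le C_kx^k$ for small $z$. This proves Eq.~(\ref{mom}). The same argument applies to $H_*$.

For $x<x_c$, we have $|V_o-V|\le Cx^{-3}$, and $x^{-3}y$ is increasing. Hence
\begin{equation}
\|r\|\le Cz^{-5/2}\,y(x_c;{\rm Re}\,s).
\label{ry}
\end{equation}
On $(x_c,\ell)$, put $k=\sqrt V$. The equation $p'=k^2-p^2$ gives
\begin{equation*}
p-k=\frac{k'}{p+k}-[\ln(p+k)]'.
\end{equation*}
Below $x_c$, $y\propto\sqrt xK_1(2\sqrt{D/x})$, so $p\le Cz^{-3/2}$ at $x_c$ and hence beyond it. Also, $k$ has a single maximum and $c\le k\le Cz^{-3/2}$. The right-hand side thus integrates to $O(\ln U)$. For $s=s_f+O(z^{1/2})$ we obtain
\begin{equation}
\ln y(x_c;s)=-\int_{x_c}^\ell p\,dx=\ln\rho+O(\ln U).
\label{wkb}
\end{equation}
Lowering $s$ raises $V_o$ and lowers $y(x_c)$. This proves Eq.~(\ref{r}).

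Finally, let $(H-\mu)\xi=0$ on the support of a real cutoff $\vartheta$ with $|\nabla\vartheta|\le C/z$. We use Agmon's identity~\cite{agmon},
\begin{equation*}
{\rm Re}\,\langle\vartheta\xi|(H-\mu)\vartheta\xi\rangle=\tfrac12\|\xi\nabla\vartheta\|^2 .
\end{equation*}
If the real part of the potential exceeds ${\rm Re}\,\mu$ by $cz^{-3}$ on the support, then
\begin{equation*}
\|\vartheta\xi\|^2+z^3\|\nabla(\vartheta\xi)\|^2\le Cz\,\|\xi\|^2_{{\rm supp}\,\vartheta}.
\end{equation*}
Iteration with nested cutoffs makes $\xi$ and $\nabla\xi$ negligible, relative to $\|\xi\|$, in the interior of such a region. For $\mu$ bounded above, the shell $2z<\Delta<4z$ is of this kind: all pair potentials are positive there, and one exceeds $cz^{-3}$. Thus $\|[H,\zeta]\xi\|=\ngl\|\xi\|$.

\section*{Appendix B: Slow rotations}

\emph{Reduction to a matrix.} The number of levels is polynomial. For each $\alpha$ there is therefore an energy in $(E+g/8,E+3g/8)$ at a distance $z^C$ from the spectrum of $H$. This gap persists in a complex disc of radius $z^{C'}$, on which the projection $\Pi(\alpha)$ onto the levels below it is analytic.

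We divide the rotation into a polynomial number $\nu$ of intervals $[\alpha_-,\alpha_+]$, each shorter than a quarter of this radius. The endpoints are chosen at a distance $z^{C''}$ from all resonances. Let $\varepsilon=z^4/\nu$. Primes now denote $\partial_\alpha$.

On one interval, define $K'=[\Pi',\Pi]K$ with $K(\alpha_-)=1$, and let $M=K^{-1}HK$ on the range of $\Pi(\alpha_-)$. The radius can be taken so small that $\|K^{\pm1}\|\le2$. We use the adiabatic theorem for a gapped group of levels~\cite{asy}. It states that the evolution of this group is $K$ times that generated by $i\Omega b'=Mb$, up to an error linear in $\Omega$. The coefficient arises from one integration by parts and is polynomial in the inverse gap, the spectral width of the group, $\|H'\|$ and $\|H''\|$. The error is thus below $\varepsilon$ for $\Omega<z^q$ with $q$ large.

For real $\alpha$, $(1-\Pi)\Phi$ is negligible by Eq.~(\ref{r}). So is $\Pi\Phi'$, by Eq.~(\ref{split}), because $\langle\Phi|\Phi'\rangle=0$ and Cauchy's estimate makes $\Phi'$ negligible for $\Delta<4z$. The identity
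\begin{equation*}
(K^{-1}\Pi\Phi)'=K^{-1}[\Pi\Phi'+\Pi\Pi'(1-\Pi)\Phi]
\end{equation*}
shows that $K^{-1}\Pi\Phi$ is constant up to $\ngl$. Taking its normalized initial value as the first basis vector gives
\begin{equation}
M-E=\begin{pmatrix}0&0\\0&A(\alpha)\end{pmatrix}+\ngl .
\label{block}
\end{equation}
By the two-constants theorem, an analytic function that is polynomial in a disc and negligible on a diameter is negligible in the disc of half the radius. Equation (\ref{block}) therefore also holds there for complex $\alpha$.

If the interval meets $s\le1/4$, the block $A$ is absent. Otherwise $\sin2\alpha\ge c$. For real $\alpha$, we have $M'=-\sin2\alpha\,K^\dagger\Pi W\Pi K$, and the states of the block $A$ live in $\Delta<4z$ by Eq.~(\ref{split}). Hence $A'\le-cz^{-3}$. Moreover, $A(\alpha_\pm)^{-1}$ is polynomial. Indeed, an eigenvector of $A$, multiplied by $\zeta$, solves the inner problem up to a negligible residual, and the endpoints are non-resonant.

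\emph{Complex path.} Let $\mathcal C$ be the path
\begin{equation*}
\alpha_-\to\alpha_-+i\kappa\to\alpha_++i\kappa\to\alpha_+ .
\end{equation*}
We choose $\kappa$ as a high power of $z$. Then ${\rm Im}\,A\le-c\kappa z^{-3}$ on the horizontal leg, and $\|A-A(\alpha_\pm)\|\,\|A(\alpha_\pm)^{-1}\|\le\varepsilon$ on the vertical ones.

Thus $A^{-1}$ is polynomial near $\mathcal C$, and $M$ has an isolated simple eigenvalue $\mathcal E=E+\ngl$. The direct rotation onto its eigenprojection~\cite{kato} is analytic, equals $1+\ngl$, and is unitary at $\alpha_\pm$. It brings $M$ exactly to the form ${\rm diag}(\mathcal E,\mathcal E+\tilde A)$, with $\tilde A=A+\ngl$. After removing the factor $\exp(-i\int\mathcal E\,d\alpha/\Omega)$, the components obey
\begin{equation}
b_0'=\ngl b,\qquad b_\perp'=-\frac i\Omega\tilde Ab_\perp+\ngl b .
\label{ode}
\end{equation}
The negligible terms come from the derivative of the rotation and contain no factor $1/\Omega$. On the horizontal leg, $b$ therefore stays bounded and $b_0$ changes negligibly.

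On a vertical leg, $\alpha=\alpha_\pm+i\sigma$, we split $b_\perp$ into parts $b_>$ and $b_<$ belonging to the positive and negative eigenvalues of $\tilde A(\alpha_\pm)$. We write Eq.~(\ref{ode}) in integral form, integrating $b_<$ upward from $\sigma=0$ and $b_>$ downward from $\sigma=\kappa$. Both propagators decay, with integrals at most $\Omega\|\tilde A(\alpha_\pm)^{-1}\|$. The integral operator thus has norm $O(\varepsilon)$.

Let $\mathcal N=|b_0|+|b_<(0)|+|b_>(\kappa)|$, with $b_0$ taken at either end. These boundary data determine a unique solution. For $q$ large it satisfies
\begin{align}
&\sup|b|\le C\mathcal N,\qquad |b_>(0)|\le C\varepsilon\mathcal N,\nonumber\\
&|b_0(\kappa)-b_0(0)|=\ngl\,\mathcal N .
\label{leg}
\end{align}

Now take a normalized state at $\alpha_-$ with no weight above $\mathcal E$. On the first leg, keep its components $b_0$ and $b_<$, but impose $b_>(\kappa)=0$. This changes the initial state by $O(\varepsilon)$. Since $M$ is analytic, continuation along $\mathcal C$ gives the real-time evolution of the modified state.

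At the top of the last leg, $b$ is bounded and $b_0$ has its initial value up to $\ngl$. At the bottom we restore the factor
\begin{equation*}
\Lambda=\exp\Big(-\frac i\Omega\int_{\mathcal C}\mathcal E\,d\alpha\Big).
\end{equation*}
Unitarity gives $|\Lambda b(0)|\le1+C\varepsilon$, so $|\Lambda|\mathcal N\le C(1+|\Lambda|)$ on this leg. Applying Eq.~(\ref{leg}) to the initial state with $b_0=1$ first shows that $|\Lambda|\le1+C\varepsilon$. For the general state, Eq.~(\ref{leg}) then shows two things, each up to $O(\varepsilon)$. The amplitude on the level $\mathcal E$ is multiplied by $\Lambda$, and no amplitude appears above that level.

The initial ground state has $b_0=1$, and the errors of the $\nu$ intervals add up to $O(z^4)$. Therefore
\begin{equation}
P_{\rm STG}=e^{-\tilde\Gamma/\Omega}+O(z^4),\quad \tilde\Gamma=-2\,{\rm Im}\sum_{\mathcal C}\int_{\mathcal C}\mathcal E\,d\alpha .
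\label{Gt}
\end{equation}
The final state has amplitude $O(z^4)$ above $\mathcal E$, so Eq.~(\ref{split}) gives $P_{\rm pair}=1-P_{\rm STG}+O(z^4)$.

\emph{Evaluation of $\tilde\Gamma$.} We write $(f_1,f_2)=\int f_1f_2$, for which $H$ is symmetric also at complex $s$. Since ${\rm Im}(H_i-E)=-{\rm Im}\,s\,[W+O(z^2)]$, we have
\begin{equation}
\chi=(H_i-E)^{-1}r,\qquad\|\chi\|\le\frac{Cz^3\|r\|}{|{\rm Im}\,s|}.
\label{chi}
\end{equation}
The resolvent is polynomial on all of $\mathcal C$. This follows from non-resonance on the vertical legs, from positivity for ${\rm Re}\,s\le1/4$, and from the bound on the imaginary part elsewhere.

By Appendix~A, the trial function $\Phi-\zeta\chi$ has the residual $-[H,\zeta]\chi=O(z^\infty\rho)$. The reduced resolvent of $H$ is polynomial on $\mathcal C$, so the part of this function outside the eigenspace of $\mathcal E$ is also $O(z^\infty\rho)$. The error of its bilinear Rayleigh quotient is the product of these two quantities, and
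\begin{equation*}
\mathcal E=E+(\Phi,r)-(r,\chi)+O(z^\infty\rho^2).
\end{equation*}
The first two terms are analytic, and real on the real axis, so they do not contribute to $\tilde\Gamma$. The third is also real there, but has simple poles at the resonances, with residues $\langle\xi_j|r\rangle^2/|\partial_\alpha(\lambda_j-E)|$. The paths pass above these poles, which gives
\begin{equation*}
\tilde\Gamma=\Gamma+O(z^\infty\rho^2).
\end{equation*}
By the lower bound in Appendix~C, $\tilde\Gamma=\Gamma[1+\ngl]$. Replacing $\tilde\Gamma$ by $\Gamma$ in Eq.~(\ref{Gt}) thus costs $\ngl$ uniformly in $\Omega$. This proves Eq.~(\ref{main}).

\section*{Appendix C: Lower bound on $\Gamma$}

We construct a dimer state that overlaps strongly with $r$. We then show that this is incompatible with all the couplings being small.

\emph{The dimer.} Consider $-\partial_x^2+V$ on $|x|<4z$ with hard walls. By the Bohr-Sommerfeld rule for a smooth well with simple turning points~\cite{olver}, its even levels near zero are $O(z^{-5/2})$ apart. Their slopes in $s$ are below $-cz^{-3}$. There is thus an $s_0\in[s_f-Cz^{1/2},s_f-2z]$ with an even zero-energy eigenfunction $f$. We normalize it by $f(x_c)=1$.

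Beyond the turning point $x_t=x_c-O(z^{3/2})$, the function $f$ is positive and decreasing. Comparison with the constant potential $\max V$ gives $|f'/f|\le Cz^{-3/2}$ on $[x_t,2z]$, so $f(x_t)\le C$. In the well, $f^2+f'^2/|V|$ increases outward, and the outermost maximum of $|f|$ is the largest. Between this maximum and $x_t$, $f$ is concave. Hence
\begin{equation*}
\max|f|\le Cz^{-1/2},\qquad\|f\|\le C .
\end{equation*}

\emph{The overlap.} Let $x$ be the separation of the leftmost particles of the two wires. Let $R$ collect their center of mass and all other positions. We take $G(R)$ to be a product of $\cos^2$ bumps on fixed, well-separated intervals, placed so that $x>0$ gives an alternating order. The function $w=fG$ obeys
\begin{equation}
\|w\|+\|(H_i-E)w\|\le C\quad\text{for }|s-s_0|\le z^3 .
\label{w}
\end{equation}
Only its even part enters the overlaps below.

At $s=s_0$, put $F(x)=\int G\Phi\,dR$ and $y_c=y(x_c;s_0)$. Since $-\nabla^2G\le CG$ and $\Phi\ge0$, we have $F''\le(V_o+C_0)F$ on $(0,\ell)$. Also $F(\ell)\ge c$, because in each alternating order $\Phi$ converges, with bounded kinetic energy, to a multiple of the positive ground state of $H_*$. Equation (\ref{compare}) now yields $F\ge cy$.

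Equation (\ref{h}) gives $|F''-V_oF|\le Cy$. Thus $F''\ge-Cy_c$ on $(0,x_c)$, and with $F(0)=0$ we get $F'(x_c)\ge cy_c/z$. Green's identity gives
\begin{equation*}
\int_0^{x_c}\!(V_o-V)fF\,dx=(F'f-Ff')\big|_{x_c}+O(z^{1/2}y_c),
\end{equation*}
where $f'(x_c)<0$. Negative $x$ contributes nothing to $(w,r)$ for $n>1$, and an equal amount for $n=1$. Therefore
\begin{equation}
|(w,r(s_0))|\ge c\,z^{-1}y_c .
\label{overlap}
\end{equation}

\emph{The contradiction.} In the disc $|s-s_0|\le z$, we have ${\rm Re}\,V_o(s)\ge\beta V_o(s_0)$ with $\beta=1-Cz^{1/2}$. Then $y(x;s_0)^\beta$ is a supersolution, and $y_c^\beta\le Cy_c$ by Eq.~(\ref{wkb}). Equation (\ref{ry}) gives $\|r\|\le Cz^{-5/2}y_c$ throughout the disc.

Suppose that $|\langle\xi_j|r\rangle|\le z^{3N+2}y_c$ at every resonance in the disc. By Eq.~(\ref{slope}), the sum of the corresponding pole terms of $\chi(s)$ has norm at most $Cz^5y_c/|{\rm Im}\,s|$. The remainder $\tilde\chi$ is analytic in the disc, and Eq.~(\ref{chi}) gives $\|\tilde\chi\|\le Cz^{1/2}y_c/|{\rm Im}\,s|$.

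On the boundary, $|(s-s_0)^2-z^2|=2z|{\rm Im}\,s|$. We apply the maximum principle to $[(s-s_0)^2-z^2]\tilde\chi$ and add back the pole terms. At $s_1=s_0+iz^3$ this gives
\begin{equation*}
\|\chi(s_1)\|\le Cz^{-1/2}y_c .
\end{equation*}
By Eq.~(\ref{w}), $(w,r)=((H_i-E)w,\chi)$ is then at most $Cz^{-1/2}y_c$ in modulus at $s_1$. Cauchy's estimate gives $\|r(s_1)-r(s_0)\|\le Cz^{-1/2}y_c$. For small $z$, these two bounds contradict Eq.~(\ref{overlap}).

Some resonance $s_j<s_f$ must therefore have a coupling above $z^{3N+2}y_c$. All terms of Eq.~(\ref{Gamma}) are non-negative, so Eqs.~(\ref{slope}) and (\ref{wkb}) give $\Gamma\ge z^C\rho^2$. This completes the proof of Eq.~(\ref{exponent}).

\end{document}
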